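\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\wh}{\widehat}
\newcommand{\AP}{\wh F^{\mathrm{AP}}}
\newcommand{\lin}{\wh F^{\mathrm{lin}}}
\newcommand{\Res}{\mathcal{R}}

\title{Optimal estimation of the interrenewal distribution\\ from sampled finite renewal processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Each point of a finite renewal process is kept independently with a known probability $q$, and the law of the number $W$ of points is unknown. Antunes and Pipiras (2011) proved that a series reversion estimator of the interrenewal distribution $F$ is asymptotically normal in an exponentially weighted norm. For $q<2/3$ their assumption forces $W$ to have exponential moments. We show that $F$ solves a linear convolution equation whose coefficients can be estimated without estimating the law of $W$. This gives an estimator that is asymptotically normal in the unweighted supremum norm on $[0,\infty)$, for every $q$, every law of $W$ and every $F$. We bound its risk in finite samples and prove that it is minimax up to a universal constant, simultaneously in $q$ and in the amount of data. We also find the critical exponential moment for the series reversion estimator, and show that this estimator is inconsistent for heavy-tailed $W$ when $q<1/2$.
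\end{abstract}

\section{Introduction}

\subsection{Motivation}

A router that cannot record all of its traffic may keep each packet with a fixed probability $q$. The packets of one flow are often modelled as a finite renewal process, and one would like to recover the law of the time between packets from the packets that were kept. In this application $q$ is small, and the number of packets in a flow has an unknown, typically heavy-tailed, distribution. The existing nonparametric theory excludes this combination.

\subsection{The problem and our goals}

We use the model of Antunes and Pipiras \cite{AP}. A \emph{flow} consists of $W\ge1$ renewals, separated by i.i.d.\ positive times $D_1,\dots,D_{W-1}$ that have distribution $F$ and are independent of $W$. Each renewal is sampled independently with probability $q\in(0,1)$. One observes the number $W_q$ of sampled renewals and the times $D_{q,1},\dots,D_{q,W_q-1}$ between consecutive sampled renewals, which we call \emph{gaps}. The task is to estimate $F$ from $N$ independent sampled flows when the mass function $f_W$ of $W$ is unknown. Throughout,
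\[
p=1-q,\qquad \rho=p/q .
\]

The estimator $\AP$ of \cite{AP} uses the $i$th gap of the flows with $W_q=s$. It estimates $f_W$, forms a power series from that estimate, and reverts the series. The main result of that paper, \cite[Theorem 4.3]{AP}, states that $\sqrt N(\AP-F)$ has a Gaussian limit in the norm $\sup_t e^{-\tau t}|\cdot(t)|$ for large $\tau$, provided that for some $z_0\ge1$
\begin{equation}\label{e:APcond}
\sum_{w\ge1}\sqrt{R_{q,w}}\,p^wz_0^ww^s<\infty,\qquad
R_{q,w}=p^{-2w}E\Bigl[\tbinom{W_q}{w}^2\rho^{2W_q}\Bigr].
\end{equation}
By Minkowski's inequality, \eqref{e:APcond} implies $E(2\rho)^{2W_q}<\infty$. Since $Ex^{W_q}=E(p+qx)^W$, this says that
\begin{equation}\label{e:APmoment}
E\bigl[(\rho(4-3q))^W\bigr]<\infty .
\end{equation}
The base exceeds $1$ for $q<2/3$ and grows like $4/q$ as $q\to0$.

We have three goals: to remove \eqref{e:APcond}, to remove the weight $e^{-\tau t}$, and to find how much data is needed as a function of $q$.

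\subsection{Inference procedure}

Let $n$ be the total number of observed gaps. Let $\Gamma$ be the counting measure of all gaps, and let $\Gamma'$ be the same measure with the first gap of each flow left out. Our starting point is the identity
\begin{equation}\label{e:intro-id}
(En)\,F+\rho\,(E\Gamma')*F=E\Gamma+\rho\,E\Gamma',
\end{equation}
which holds conditionally on any flow sizes (Theorem \ref{t:identity}). It is linear in $F$ and does not involve $f_W$. Convexity of the coefficients of its kernel makes it uniformly well conditioned (Proposition \ref{p:inverse}).

Our estimator $\wh F$ is an approximate solution of \eqref{e:intro-id} with the expectations removed, subject to a bound on its total variation. It depends on the data only through $\Gamma$ and $\Gamma'$. In particular, $N$ need not be known.

\subsection{Contributions and earlier work}

We prove the following.
\begin{enumerate}
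\item For every $q$, every $F$ and every $f_W$ with $P(W\ge2)>0$, the process $\sqrt n(\wh F-F)$ has a Gaussian limit in the supremum norm on $[0,\infty)$ (Theorem \ref{t:clt}). The rate is $\sqrt N$ if $EW<\infty$, and faster if $EW=\infty$.
\item If the flow sizes are arbitrary and the expected number of gaps is at least $v$, the minimax risk in the supremum norm equals
\begin{equation}\label{e:intro-rate}
\min\Biggl\{1,\ \sqrt{\frac{\log\bigl(e+\min\{qv,\,1/q\}\bigr)}{qv}}\Biggr\}
\end{equation}
up to universal constants, and $\wh F$ attains it (Theorem \ref{t:risk} and Corollary \ref{c:minimax}). For flows with at most four renewals, the minimax risk is of order $\min\{1,(q^3N)^{-1/2}\}$, and $\wh F$ attains this too (Theorem \ref{t:lower}).
\item The estimator $\AP$ is asymptotically normal as soon as $E\theta^W<\infty$ for some $\theta>\rho$, and the threshold $\rho$ cannot be lowered. If $q<1/2$ and $W$ has no exponential moment, then $\AP$ is inconsistent for every $F$ (Theorem \ref{t:AP}). A different estimator is therefore necessary for the first result.
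\end{enumerate}

To our knowledge, \cite[Theorem 4.3]{AP} is the only previous nonparametric limit theorem for $F$ with $f_W$ unknown. Later work on this model treats other questions. Chaudhuri and Pipiras \cite{CP} found semi-stable limits for the estimator of $f_W$ introduced by Hohn and Veitch \cite{HV}. Flow sizes and durations are studied in \cite{AP16}. Rahman et al.\ \cite{RBRS} fit parametric families for $F$, given $f_W$ or an estimate of it.

The problem is related to decompounding, where the number of summands has a known or parametric law. Limit theorems in weighted norms appear in \cite{BG,HP,BP}. Coca \cite{Coca} removed the weight for compound Poisson laws, and Belomestny, Morozova and Panov \cite{BMP} obtained minimax rates for densities under a general known count law. For infinitely long flows, \eqref{e:intro-id} reduces to the classical equation for a compound geometric law. The point of \eqref{e:intro-id} is that omitting one gap per flow from $\Gamma'$ corrects exactly for the finite length of the flows.

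Two of our tools are adapted from elsewhere. Concentration by bounded size bias couplings is due to Ghosh and Goldstein \cite{GG}, and we use it in the form given by Arratia and Baxendale \cite{AB}. Appendix \ref{s:convex} is a discrete version of an argument of Shea and Wainger \cite{SW} for convex Volterra kernels.

Our optimality results concern rates. We do not claim that the limiting covariance of $\wh F$ is the smallest possible, and we do not address the estimation of $f_W$.

\subsection{Structure of the paper}

Section \ref{s:notation} fixes notation. Section \ref{s:forward} describes the means and fluctuations of $\Gamma$ and $\Gamma'$. Section \ref{s:inverse} contains the results on estimation. The central arguments are given where the results are stated, and the remaining proofs are in Appendix \ref{s:proofs}. Appendix \ref{s:convex} bounds the reciprocal of a power series with convex coefficients.

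\section{Notation and preliminaries}\label{s:notation}

We identify a signed measure $H$ on $[0,\infty)$ with the function $H(t)=H([0,t])$, which vanishes for $t<0$. Its total variation norm is $\|H\|_{\TV}$ and its Laplace transform is $\widetilde H$. For $T\in(0,\infty]$ and $\tau\ge0$, put
\[
\|H\|_T=\sup_{0\le t<T}|H(t)|,\qquad \|H\|_{\infty,\tau}=\sup_{t\ge0}e^{-\tau t}|H(t)|.
\]
Then $\|A*H\|_T\le\|A\|_{\TV}\|H\|_T$ and $\|A*H\|_{\infty,\tau}\le\widetilde{|A|}(\tau)\|H\|_{\infty,\tau}$. We set $F^{*0}=\delta_0$. Convergence in distribution in these norms is meant as in \cite[Chapter 1]{VW}. The letters $c$ and $C$ denote universal positive constants unless stated otherwise, and $\asymp$ means equality up to such constants.

A second index $k$ labels the flows, so that
\[
\Gamma=\sum_{k=1}^N\sum_{i=1}^{W_{q,k}-1}\delta_{D_{q,i,k}},\qquad
\Gamma'=\sum_{k=1}^N\sum_{i=2}^{W_{q,k}-1}\delta_{D_{q,i,k}},\qquad n=\Gamma(\infty).
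\]
We write $P_\w$ and $E_\w$ when the flow sizes are fixed at $\w=(w_1,\dots,w_N)$.

A flow of size $x$ has on average
\[
\kappa(x)=qx-1+p^x=q\sum_{i=1}^x(1-p^{i-1})
\]
gaps. Put $\kappa(x)=0$ for $x\le0$. Then $\kappa$ is nondecreasing and convex on $\mathbb Z$, and
\begin{equation}\label{e:kappa}
\kappa(x+1)=q^2x_++p\,\kappa(x),\qquad x\in\mathbb Z .
\end{equation}
For given $\w$, define
\[
\nu_j=\sum_{k=1}^N\kappa(w_k-j),\qquad \nu=\nu_0=E_\w n,\qquad \alpha=q\nu,\qquad \Lambda=\min\{1/q,\ \max_kw_k\},
\]
and
\[
\mu=E_\w\Gamma,\qquad \mu'=E_\w\Gamma',\qquad \Delta=\Gamma-\mu,\qquad\Delta'=\Gamma'-\mu'.
\]
Finally, $Q=\sum_{j\ge1}qp^{j-1}F^{*j}$ is the law of a gap in an infinitely long flow. It satisfies $Q=qF+pQ*F$.

\section{From the renewal process to the sampled gaps}\label{s:forward}

In this section the sizes $\w$ are fixed and arbitrary.

\subsection{Mean measures of the gaps}

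Define the kernel $K=\nu\delta_0+\rho\mu'$ and its empirical version $\wh K=n\delta_0+\rho\Gamma'$.

\begin{theo}\label{t:identity}
We have
\begin{equation}\label{e:means}
\mu=\sum_{j\ge1}q^2p^{j-1}\sum_{k=1}^N(w_k-j)_+F^{*j},\qquad
\mu'=\sum_{j\ge1}qp^{j-1}\nu_jF^{*j},\qquad K=\sum_{j\ge0}p^j\nu_jF^{*j},
\end{equation}
and
\begin{equation}\label{e:identity}
K*F=\mu+\rho\mu' .
\end{equation}
\end{theo}

\begin{proof}
By additivity it suffices to consider one flow, of size $w$. For $1\le i\le w-j$, renewals $i$ and $i+j$ form a gap with probability $q^2p^{j-1}$, and the gap then has law $F^{*j}$. Independently, some earlier renewal is sampled with probability $1-p^{i-1}$. Summing over $i$ gives \eqref{e:means}. By \eqref{e:kappa}, the coefficient of $F^{*j}$ in $\mu+\rho\mu'$ is
\[
p^{j-1}\bigl(q^2(w-j)_++p\,\kappa(w-j)\bigr)=p^{j-1}\kappa(w-j+1),
\]
which is its coefficient in $K*F$.
\end{proof}

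We record three consequences. Relation \eqref{e:kappa} gives $\kappa(w)\ge q^2(w-1)$, and hence
\begin{equation}\label{e:dom}
\mu'\le\mu\le(\nu/q)\,Q\quad\text{as measures}.
\end{equation}
Next, $\nu_j\le\nu$, $\nu_j=0$ for $j\ge\max_kw_k$, and $F^{*j}(t)\le F(t)^j$. Therefore
\begin{equation}\label{e:mass}
\mu'(\infty)\le\alpha\Lambda,\qquad (1-F(t))\,\mu'(t)\le\alpha .
\end{equation}
Lastly, by telescoping,
\begin{equation}\label{e:tele}
\int_{[0,t]}(1-F(t-y))\,\mu'(dy)\le\alpha\sum_{j\ge1}\bigl(F^{*j}(t)-F^{*(j+1)}(t)\bigr)\le\alpha .
\end{equation}

\begin{prop}\label{p:inverse}
Let $\nu>0$, and define $\psi_j$ by $\sum_j\psi_jz^j=\nu/\sum_jp^j\nu_jz^j$. Then $\sum_j|\psi_j|\le C_0$ for a universal constant $C_0\ge1$. Thus $\Psi=\sum_j\psi_jF^{*j}$ satisfies
\[
\Psi*K=\nu\delta_0,\qquad\|\Psi\|_{\TV}\le C_0 .
\]
\end{prop}

\begin{proof}
The sequences $p^j$ and $\nu_j$ are nonnegative, nonincreasing and convex, and so is their product. Apply Lemma \ref{l:convex}.
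\end{proof}

\subsection{Fluctuations of the gaps}

The gaps of a flow are dependent. The next result shows that their counts nevertheless concentrate like Poisson variables. It allows us to give each gap an independent uniform mark, which is convenient when $F$ has atoms. This proposition and the next are proved in Appendix \ref{s:proofs}.

\begin{prop}\label{p:conc}
Let $S$ be the number of gaps counted by $\Gamma$, or by $\Gamma'$, whose length and mark lie in a given Borel set of the plane. Then $\operatorname{Var}_\w S\le5E_\w S$, and
\[
P_\w\bigl(|S-E_\w S|>\sqrt{10\,yE_\w S}+2y\bigr)\le2e^{-y},\qquad y>0 .
\]
\end{prop}

\begin{prop}\label{p:unif}
Let $\Pi$ be $\Gamma$ or $\Gamma'$, with mean $\bar\Pi$. Let $t_0\in(0,\infty]$ and $\ell\ge3$ satisfy $\bar\Pi([0,t_0))\le\ell$. There are random variables $\omega_b$, $b>0$, such that almost surely
\begin{equation}\label{e:unif}
\Bigl|\int h\,d(\Pi-\bar\Pi)\Bigr|\le\omega_b\Bigl(V(h)+\frac1b\int|h|\,d\bar\Pi\Bigr)
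\end{equation}
for all functions $h$ on $\mathbb R$ that vanish outside $[0,t_0)$ and have finite variation $V(h)$. Moreover:
\begin{enumerate}
\item[(a)] $E_\w\omega_b\le C\sqrt{b\log(e\ell/b)}$ if $3\le b\le\ell\le b^2$;
\item[(b)] with probability at least $1-1/\ell$, we have $\omega_b\le C\sqrt{b\log\ell}$ for all $b\ge\log\ell$.
\end{enumerate}
\end{prop}

Taking $t_0=\infty$, $b=\ell=\nu$ and $h=1_{[0,t]}$ gives, for $\nu\ge3$,
\begin{equation}\label{e:dkw}
E_\w\|\Delta\|_\infty+E_\w\|\Delta'\|_\infty\le C\sqrt\nu .
\end{equation}

We do not know that $\wh K$ has a bounded inverse. The following lemma shows that it behaves as if it did on measures of moderate total variation.

\begin{lem}\label{l:stab}
Suppose that $3\le\alpha\le\ell$ and $\mu'([0,t_0))\le\ell$. Outside an event of probability at most $C/\alpha$, we have $|n-\nu|\le\nu/(4C_0)$ and
\begin{align}
\|\Delta'*H\|_T&\le\eta\ell\|H\|_T+C\eta^{-1}\|H\|_{\TV}\log\ell,\label{e:stab1}\\
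\|H\|_T&\le C\nu^{-1}\|\wh K*H\|_T+C\alpha^{-2}\|H\|_{\TV}\,\ell\log\ell,\label{e:stab2}
\end{align}
simultaneously for all $\eta\in(0,1]$, all $T\le t_0$ and all finite signed measures $H$.
\end{lem}

\begin{proof}
The bound on $n$ follows from Chebyshev's inequality. Work on the event in Proposition \ref{p:unif}(b), whose constant we call $C_1\ge1$. For $b=C_1^2\eta^{-2}\log\ell$ we have $\omega_b\le\eta b$. Apply \eqref{e:unif} to $h(y)=H(t-y)1_{[0,t]}(y)$ with $t<T$. Since $V(h)\le2\|H\|_{\TV}$ and $|h|\le\|H\|_T$, this gives \eqref{e:stab1}.

By Proposition \ref{p:inverse},
\[
\nu H=\Psi*\bigl(\wh K*H-(n-\nu)H-\rho\Delta'*H\bigr).
\]
Use \eqref{e:stab1} with $\eta=\alpha/(4C_0\ell)$. As $\rho\le\nu/\alpha$, we obtain
\[
\nu\|H\|_T\le C_0\|\wh K*H\|_T+\tfrac12\nu\|H\|_T+C\nu\alpha^{-2}\|H\|_{\TV}\,\ell\log\ell,
\]
which is \eqref{e:stab2}.
\end{proof}

\section{From the sampled gaps to the renewal process}\label{s:inverse}

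\subsection{The estimator and its asymptotic normality}

The residual of a candidate $G$ in the empirical version of \eqref{e:identity} is
\[
\Res(G)=\Gamma+\rho\Gamma'-\wh K*G .
\]
With $m(x)=x^{3/2}/\sqrt{\log(e+x)}$ and $\inf\emptyset=\infty$, set
\[
B=\max\{1,\ q(qn)^{1/4}\},\qquad \wh T=\inf\{t:\Gamma'(t)>m(qn)\}.
\]
Choose a signed measure $\wh G$ on $[0,\infty)$ such that
\begin{equation}\label{e:def}
\|\wh G\|_{\TV}\le B,\qquad\|\Res(\wh G)\|_{\wh T}\le1+\inf_{\|G\|_{\TV}\le B}\|\Res(G)\|_{\wh T}.
\end{equation}
The estimator is
\[
\wh F(t)=\wh G(t)\quad\text{for }t<\wh T,\qquad\wh F(t)=1\quad\text{for }t\ge\wh T .
\]

\begin{rem}
The minimization in \eqref{e:def} is convex, and our bounds hold for every choice of $\wh G$. The infimum is unchanged if $G$ is restricted to finitely supported measures, on which the criterion is a Borel function. A universally measurable choice therefore exists \cite[Proposition 7.50]{BS}. The cutoff $\wh T$ is infinite once $n$ is large in terms of $q$, so it matters only for the finite sample bound.
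\end{rem}

By Theorem \ref{t:identity}, the residual at the true distribution is
\begin{equation}\label{e:Xi}
\Xi:=\Res(F)=\Delta-(n-\nu)F+\rho\Delta'*(\delta_0-F).
\end{equation}
It is the sum over the flows of independent copies of
\[
\xi(t)=\sum_{i=1}^{W_q-1}\bigl(1_{\{D_{q,i}\le t\}}-F(t)\bigr)+\rho\sum_{i=2}^{W_q-1}\bigl(1_{\{D_{q,i}\le t\}}-F(t-D_{q,i})\bigr),
\]
and $E[\xi(t)\mid W]=0$. We also put
\[
g_t(y)=1_{\{y\le t\}}-F(t)+\rho\bigl(1_{\{y\le t\}}-F(t-y)\bigr).
\]
Define numbers $\lambda_j$ and a centred Gaussian process $Z$ by
\begin{align*}
\lambda_j&=\frac{E\kappa(W-j)}{E\kappa(W)},&EZ(t)Z(t')&=\frac{E\xi(t)\xi(t')}{E\kappa(W)},&&\text{if }EW<\infty,\\
\lambda_j&=1,&EZ(t)Z(t')&=\int g_tg_{t'}\,dQ,&&\text{if }EW=\infty .
\end{align*}
Let $\Psi_\infty$ be the convolution inverse of $\sum_{j\ge0}p^j\lambda_jF^{*j}$. The proof below shows that it exists as a finite signed measure. If $EW=\infty$, it equals $\delta_0-pF$.

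\begin{theo}\label{t:clt}
Let $q\in(0,1)$, let $F$ be any distribution on $(0,\infty)$, and let $W$ have any law with $P(W\ge2)>0$. Then $n/N\to E\kappa(W)\in(0,\infty]$ almost surely, and
\[
\sqrt n\,(\wh F-F)\stackrel{d}{\to}\Psi_\infty*Z
\]
in the supremum norm on $[0,\infty)$. The limit is a tight centred Gaussian process. Moreover,
\begin{equation}\label{e:bahadur}
\|\wh F-F-\nu^{-1}\Psi*\Xi\|_\infty=O_P(n^{-3/4}\log n).
\end{equation}
\end{theo}

\begin{proof}
In this proof constants may depend on $q$. By the strong law, $n/N$ and $\nu/N$ tend to $E\kappa(W)$ almost surely. In particular $\nu\to\infty$, and Proposition \ref{p:conc} gives $n-\nu=O_P(\sqrt\nu)$. The bounds of Section \ref{s:forward} are applied conditionally on the sizes.

\emph{Linearization.} With probability tending to one, $m(qn)\ge n$, so that $\wh T=\infty$ and $\wh F=\wh G$. Put $G^*=F+\nu^{-1}\Psi*\Xi$. From \eqref{e:dkw}, \eqref{e:Xi} and $\|\Xi\|_{\TV}\le2n/q$, we get
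\[
\|G^*-F\|_\infty=O_P(\nu^{-1/2}),\qquad\|G^*\|_{\TV}=O_P(1).
\]
Since $B\to\infty$, the measure $G^*$ is admissible in \eqref{e:def} with probability tending to one. As $K*(G^*-F)=\Xi$, its residual is
\[
\Res(G^*)=-(n-\nu)(G^*-F)-\rho\Delta'*(G^*-F).
\]
Apply Lemma \ref{l:stab} with $t_0=\infty$ and $\ell=\nu$. Inequality \eqref{e:stab1} with $\eta=\nu^{-1/4}$ bounds $\|\Res(G^*)\|_\infty$, and then \eqref{e:def} gives
\begin{equation}\label{e:resid}
\|\Res(G^*)\|_\infty+\|\Res(\wh G)\|_\infty=O_P(\nu^{1/4}\log\nu).
\end{equation}
Now take $H=\wh G-G^*$ in \eqref{e:stab2}. We have $\wh K*H=\Res(G^*)-\Res(\wh G)$ and $\|H\|_{\TV}=O_P(\nu^{1/4})$, so \eqref{e:bahadur} follows.

\emph{Convergence of $\Psi$.} Almost surely $\nu_j/\nu\to\lambda_j$ for each $j$. If $EW<\infty$, this is the strong law. If $EW=\infty$, it follows from $0\le\nu-\nu_j\le jN$ and $N/\nu\to0$. Hence $(p^j\nu_j/\nu)_j$ converges in $\ell^1$. The convolution inverses of these sequences have norm at most $C_0$, so they form a Cauchy sequence in $\ell^1$. Thus $\Psi_\infty$ exists and $\|\Psi-\Psi_\infty\|_{\TV}\to0$. It remains to prove that $\Xi/\sqrt\nu\stackrel d\to Z$.

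\emph{Tightness.} Given $\epsilon\in(0,1)$, split $[0,\infty)$ into finitely many intervals $[s_i,s_{i+1})$ with $Q((s_i,s_{i+1}))\le q\epsilon$. By \eqref{e:dom}, their interiors have mass at most $\epsilon\nu$ under both $\mu$ and $\mu'$. Use Proposition \ref{p:unif}(a) with $\ell=\nu$ and $b=\epsilon\nu$. For large $\nu$, the largest oscillation of $\Delta/\sqrt\nu$ or $\Delta'/\sqrt\nu$ on one of these intervals has conditional mean at most $C\sqrt{\epsilon\log(e/\epsilon)}$. Together with \eqref{e:dkw}, this makes both processes asymptotically tight \cite[Theorem 1.5.6]{VW}. By \eqref{e:Xi}, $\Xi$ is a fixed continuous linear function of $(\Delta,\Delta')$, so $\Xi/\sqrt\nu$ is asymptotically tight as well.

\emph{Finite-dimensional distributions.} Suppose that $EW<\infty$. Proposition \ref{p:unif} also applies to a single flow, but here it is enough to use the variance bound of Proposition \ref{p:conc}. Writing a function with values in $[0,1]$ as an average of indicators, that bound gives $\operatorname{Var}(\xi(t)\mid W)\le C\kappa(W)$. Since $E[\xi(t)\mid W]=0$, the central limit theorem for i.i.d.\ vectors applies.

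Suppose that $EW=\infty$. Continue each flow to an infinite renewal process, sampled in the same way. Let $M_0$ be the index of its first sampled renewal. Let $Y_i$ be its $i$th gap and $M_i$ the number of interrenewal times in that gap. The pairs $(M_i,Y_i)$, $i\ge1$, are i.i.d., and $Y_i$ has law $Q$. Given $W$,
\[
W_q=\min\{i\ge0:M_0+\dots+M_i>W\}
\]
is a stopping time. Also $\int g_t\,dQ=q^{-1}(Q-qF-pQ*F)(t)=0$. Write
\[
\xi(t)=\sum_{i=1}^{W_q}g_t(Y_i)+\varepsilon(t).
\]
Then $|\varepsilon(t)|\le1+2\rho$, and $E[\varepsilon(t)\mid W]=0$ by Wald's identity. The remainders of the $N$ flows thus sum to $O_P(\sqrt N)=o_P(\sqrt\nu)$. Given the sizes, the stopped sequences $(Y_1,\dots,Y_{W_q})$ of successive flows concatenate to an i.i.d.\ sequence with law $Q$. The first $N$ flows supply between $n$ and $n+N$ terms, that is, $\nu(1+o_P(1))$ terms. Anscombe's theorem on randomly indexed sums and the Cram\'er--Wold device complete the proof.
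\end{proof}

For $n\ge1$, the equation $\Res(G)=0$ has the explicit solution
\[
\lin=\frac{\Gamma+\rho\Gamma'}{n}*\sum_{j\ge0}\Bigl(-\frac\rho n\Gamma'\Bigr)^{*j},
\]
a finite sum on each bounded interval. If a weighted norm is acceptable, no optimization is needed; see Appendix \ref{s:proofs} for the proof.

\begin{prop}\label{p:lin}
In the setting of Theorem \ref{t:clt}, let $\tau\ge0$ satisfy $p\widetilde F(\tau)<1/2$. Then $\sqrt n(\lin-F)\stackrel d\to\Psi_\infty*Z$ in the norm $\|\cdot\|_{\infty,\tau}$. For $q>1/2$ one may take $\tau=0$.
\end{prop}

\subsection{Risk in finite samples}

For $x>0$ and $y\ge1$, let
\[
r(x,y)=\min\Biggl\{1,\sqrt{\frac{\log(e+\min\{x,y\})}{x}}\Biggr\},\qquad r(0,y)=1 .
\]
This function is nonincreasing in $x$ and nondecreasing in $y$.

\begin{theo}\label{t:risk}
For all $q$, $F$, $N$ and all sizes $\w$,
\[
E_\w\|\wh F-F\|_\infty\le C\,r(q\nu,\Lambda)\le C\,r(q\nu,1/q).
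\]
\end{theo}

\begin{proof}
We always have
\begin{equation}\label{e:crude}
\|\wh F-F\|_\infty\le1+B\le2+(qn)^{1/4},
\end{equation}
and $E_\w(qn)=\alpha$. We may therefore assume that $\alpha$ exceeds a large universal constant. Put
\[
m=m(\alpha),\qquad\ell=\min\{4m,\alpha\Lambda\},\qquad L=\log(e+\min\{\alpha,\Lambda\}).
\]
Then $\alpha\le\ell\le\alpha\min\{\alpha,\Lambda\}$, and we must bound the risk by $C\sqrt{L/\alpha}$. Note that
\begin{equation}\label{e:biglam}
\Lambda\ge\alpha^{1/4}\quad\Longrightarrow\quad\log(e+\alpha)\le CL .
\end{equation}

\emph{A good event.} Let
\[
t_1=\inf\{t:\mu'(t)\ge m/4\},\qquad t_0=\inf\{t:\mu'(t)\ge4m\}.
\]
By \eqref{e:mass}, $\mu'([0,t_0))\le\ell$. Let $\Omega$ be the event on which the conclusions of Lemma \ref{l:stab} hold, $\Gamma'([0,t_1))\le m/2$, and, if $t_0<\infty$, $\Gamma'(t_0)>2m$. Chebyshev's inequality gives $P_\w(\Omega^c)\le C/\alpha$. By \eqref{e:crude} and H\"older's inequality, $\Omega^c$ contributes at most $C\alpha^{1/4}\alpha^{-3/4}=C\alpha^{-1/2}$ to the risk. On $\Omega$ we have $3\alpha/4\le qn\le5\alpha/4$, and hence
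\[
m/2\le m(qn)\le2m,\qquad t_1\le\wh T\le t_0,\qquad B\le2(1+q\alpha^{1/4}).
\]

\emph{The error beyond $\wh T$.} If $\wh T<\infty$ on $\Omega$, then $\mu'(\wh T)\ge m/4$. By \eqref{e:mass},
\[
\Lambda\ge\frac m{4\alpha}\ge\alpha^{1/4},\qquad 1-F(\wh T)\le\frac{4\alpha}m=4\sqrt{\frac{\log(e+\alpha)}\alpha}.
\]
By \eqref{e:biglam}, the error on $[\wh T,\infty)$ is at most $C\sqrt{L/\alpha}$.

\emph{The error before $\wh T$.} The measure $F$ is admissible in \eqref{e:def}, so on $\Omega$
\[
\|\wh K*(\wh G-F)\|_{\wh T}\le2\|\Xi\|_{t_0}+1 .
\]
Then \eqref{e:stab2} gives
\begin{equation}\label{e:two}
\|\wh G-F\|_{\wh T}\le C\,\frac{\|\Xi\|_{t_0}+1}{\nu}+C\,(1+q\alpha^{1/4})\frac{\ell\log\alpha}{\alpha^2}.
\end{equation}

For $t<t_0$, apply \eqref{e:unif} with $\Pi=\Gamma'$, $b=\alpha$ and $h(y)=(1-F(t-y))1_{[0,t]}(y)$. Here $V(h)\le2$, and $\int h\,d\mu'\le\alpha$ by \eqref{e:tele}. Thus $\|\Delta'*(\delta_0-F)\|_{t_0}\le3\omega_\alpha$. By \eqref{e:Xi}, \eqref{e:dkw} and Proposition \ref{p:unif}(a),
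\[
E_\w\|\Xi\|_{t_0}\le C\sqrt\nu+C\rho\sqrt{\alpha L}\le C\nu\sqrt{L/\alpha}.
\]
This bounds the first term in \eqref{e:two}.

For the second term, $q\ell\le q\alpha\Lambda\le\alpha$ gives $q\alpha^{1/4}\ell\alpha^{-2}\log\alpha\le\alpha^{-3/4}\log\alpha$. If $\Lambda<\alpha^{1/4}$, then also $\ell\alpha^{-2}\log\alpha\le\alpha^{-3/4}\log\alpha$. Otherwise, $\ell\le4m$ and \eqref{e:biglam} give $\ell\alpha^{-2}\log\alpha\le C\sqrt{L/\alpha}$. In each case the bound is at most $C\sqrt{L/\alpha}$.
\end{proof}

\subsection{Lower bounds}

Theorem \ref{t:risk} says that $\nu$ gaps are worth about $q\nu$ direct observations, up to a logarithm. We now show that the factor $q$ is unavoidable for both long and short flows, and that the logarithm is unavoidable for long flows. Estimators $\check F$ may use $q$, $N$, all the $W_{q,k}$ and all the gaps.

\begin{theo}\label{t:lower}
Let $q\in(0,1)$ and $N\ge1$.
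\begin{enumerate}
\item[(i)] Let $W$ have a known geometric law with $EW\ge1/q$, and put $v=NE\kappa(W)$. For every estimator $\check F$ there is a distribution $F$ such that
\[
P\bigl(\|\check F-F\|_\infty\ge c\,r(qv,1/q)\bigr)\ge1/2 .
\]
\item[(ii)] Let $\mathcal C$ be the class of laws $f_W$ on $\{1,2,3,4\}$ with $f_W(1)\le1/2$. Then
\[
\inf_{\check F}\ \sup_{F,\ f_W\in\mathcal C}E\|\check F-F\|_\infty\asymp\min\{1,(q^3N)^{-1/2}\},
\]
and $\wh F$ attains this order.
\end{enumerate}
\end{theo}

\begin{proof}
We prove (i) here and (ii) in Appendix \ref{s:proofs}. We use the following form of Fano's method, which is \cite[Theorem 2.5]{Tsy} with a numerical choice of its parameter. Let $J\ge2$, let $F_0,\dots,F_J$ be at mutual distance at least $\delta$, and let the laws $P_j$ of the data satisfy $\mathrm{KL}(P_j,P_0)\le10^{-3}\log J$. Then every estimator errs by at least $\delta/2$ with probability at least $1/2$ under some $P_j$.

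Write $f_W(w)=(1-\gamma)\gamma^{w-1}$, where $\gamma\ge p$, and put $\beta=\gamma p$. Given $W_q$, the gaps are i.i.d.\ with law $\sum_{i\ge1}(1-\beta)\beta^{i-1}F^{*i}$; see \cite[Section 3.2.1]{AP}. Call this law $Q_j$ when $F=F_j$. The law of $W_q$ does not depend on $F$, so
\[
\mathrm{KL}(P_j,P_0)=v\,\mathrm{KL}(Q_j,Q_0).
\]
For a small universal $c_1>0$, take
\[
J=\max\bigl\{2,\lfloor\min\{1/q,(qv)^{1/8}\}\rfloor\bigr\},\qquad\delta=c_1r(qv,1/q).
\]
Then $\delta J^2\le1/64$ and $qv\delta^2\le Cc_1^2\log J$. It suffices to construct distributions at mutual distance at least $\delta$ such that
\begin{equation}\label{e:KL}
\mathrm{KL}(Q_j,Q_0)\le Cq\delta^2 .
\end{equation}

If $q>1/2$, then $J=2$. Let $F_0,F_1,F_2$ be the laws on $\{1,2\}$ with masses $\frac12$, $\frac12+\delta$, $\frac12-\delta$ at $1$. Revealing the summands of a gap can only increase the divergence. Hence $\mathrm{KL}(Q_j,Q_0)\le(1-\beta)^{-1}\mathrm{KL}(F_j,F_0)\le8\delta^2$, as required.

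Now let $q\le1/2$. Then $1-\beta\le2q$, $\beta\ge1/4$ and $\beta^{-J}\le p^{-2/q}\le16$. Define $F_j$ on the positive integers by the generating functions
\[
z_0(x)=(1-2J\delta)x+2\delta\sum_{i=1}^Jx^{2i},\qquad z_j(x)=z_0(x)+\delta x^{2j-1}(1-x)^2,\quad1\le j\le J .
\]
These are probability laws. Since $F_j-F_0=\delta(1_{[2j-1,2j)}-1_{[2j,2j+1)})$, their mutual distances equal $\delta$. They all have mean $1+2\delta J^2$. Therefore
\[
1-z_j(x)=(1-x)(1+e_j(x)),
\]
where $e_j$ is a polynomial of degree at most $2J$ whose coefficients are nonnegative and sum to $2\delta J^2$.

On the disc $|x|\le\beta^{-1/2}$ we have $|e_j(x)|\le32\delta J^2\le1/2$, and
\[
|1-\beta x|^2-\beta|1-x|^2=(1-\beta)(1-\beta|x|^2)\ge0 .
\]
As $1-\beta z_j=1-\beta x+\beta(1-x)e_j$, it follows that
\[
|1-\beta z_j(x)|\ge\tfrac12|1-\beta x|\ge\tfrac12\beta^{1/2}|1-x|.
\]
The generating function of $Q_j-Q_0$ is
\[
\frac{(1-\beta)\,\delta x^{2j-1}(1-x)^2}{(1-\beta z_j(x))(1-\beta z_0(x))}.
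\]
It is thus analytic on this disc and bounded there by $C(1-\beta)\delta$. Parseval's identity gives
\begin{equation}\label{e:pars}
\sum_{k\ge1}\beta^{-k}\bigl(Q_j\{k\}-Q_0\{k\}\bigr)^2\le C(1-\beta)^2\delta^2 .
\end{equation}

Let $u_k=\sum_{i\ge0}F_0^{*i}\{k\}\le1$ be the renewal probabilities of $F_0$. Decomposing at the last renewal in $[0,k]$ gives
\[
1=\sum_{i=0}^ku_{k-i}(1-F_0(i))\le u_k+2\delta J^2 .
\]
Hence $u_k\ge1/2$. Only terms with $i\le k$ contribute to $u_k$, so $Q_0\{k\}\ge(1-\beta)\beta^k/2$. With \eqref{e:pars}, this yields $\chi^2(Q_j,Q_0)\le C(1-\beta)\delta^2$, and \eqref{e:KL} follows.
\end{proof}

\begin{cor}\label{c:minimax}
For all $q\in(0,1)$ and $v>0$,
\[
\inf_{\check F}\ \sup_{F}\ \sup_{N,\ \w:\ \nu\ge v}E_\w\|\check F-F\|_\infty\asymp r(qv,1/q),
\]
which is \eqref{e:intro-rate}. The estimator $\wh F$ attains this order without knowledge of $v$.
\end{cor}

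\begin{proof}
The upper bound is Theorem \ref{t:risk}. For the lower bound, take $N=1$ and $W$ geometric with mean $4(v+1)/q$. Since $\kappa(w)\ge qw-1$, we have $P(\kappa(W)<v)\le1/4$. Since $E\kappa(W)\le4(v+1)$, we have $r(qE\kappa(W),1/q)\ge c\,r(qv,1/q)$. By Theorem \ref{t:lower}(i), there are $F$ and $w$ with $\kappa(w)\ge v$ for which the error is at least $c\,r(qv,1/q)$ with probability at least $1/4$.
\end{proof}

\subsection{The series reversion estimator}

We return to the estimator of \cite{AP}. Fix $1\le i<s$ with $f_{W_q}(s)>0$, and let $F_s$ be the law of $D_{q,i}$ given $W_q=s$. By \cite[Theorem 3.1]{AP}, $F_s=\sum_{j\ge1}A_jF^{*j}$, where
\begin{equation}\label{e:A}
A_j=\frac{q^s}{f_{W_q}(s)}\sum_{w\ge s+j-1}f_W(w)\binom{w-j}{s-1}p^{w-s}.
\end{equation}
Let $\wh f_{W_q}$ and $\wh F_s$ be the empirical versions of $f_{W_q}$ and $F_s$, and put
\[
\wh f_W(w)=\sum_{k\ge w}\binom kwq^{-k}(-p)^{k-w}\wh f_{W_q}(k).
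\]
Define $\wh A_j$ by inserting $\wh f_W$ and $\wh f_{W_q}$ in \eqref{e:A}. Let $a(u)=\sum_ja_ju^j$ and $\wh a(u)=\sum_j\wh a_ju^j$ be the compositional inverses of $A(z)=\sum_jA_jz^j$ and $\wh A(z)=\sum_j\wh A_jz^j$. Then
\[
\AP=\sum_{j\ge1}\wh a_j\wh F_s^{*j}.
\]
The next theorem, proved in Appendix \ref{s:proofs}, rests on a closed form for $\wh A$.

\begin{theo}\label{t:AP}
\begin{enumerate}
\item[(i)] If $E\theta^W<\infty$ for some $\theta>\rho$, then $\sqrt N(\AP-F)$ has a centred Gaussian limit in the norm $\|\cdot\|_{\infty,\tau}$ for all large $\tau$. This holds for every $f_W$ when $q>1/2$.
\item[(ii)] Suppose that $E\rho^W=\infty$ and that the support of $F$ has minimum $d>0$. Then $\sqrt N(\AP(t)-F(t))$ is not bounded in probability for any $t\in(d,2d)$.
\item[(iii)] Suppose that $E\theta^W=\infty$ for some $\theta\in(1,2p)$, and let $F$ be arbitrary. Along a subsequence of $N$, there are events of probability bounded away from zero on which $\|\AP\|_\infty\to0$. In particular, $\AP(t)$ is inconsistent whenever $F(t)>0$.
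\end{enumerate}
\end{theo}

\begin{rem}
By \eqref{e:APmoment}, the assumption in (i) is weaker than \eqref{e:APcond}. Parts (i) and (ii) identify $\rho$ as the critical base. They do not decide the case in which $E\rho^W<\infty$ but $E\theta^W=\infty$ for all $\theta>\rho$. Theorem \ref{t:clt} covers this case as well.
\end{rem}

\appendix

\section{Proofs}\label{s:proofs}

\begin{proof}[Proof of Proposition \ref{p:conc}]
The underlying independent variables are the sampling indicators, the interrenewal times, and one uniform mark for each renewal. A gap carries the mark of its left endpoint.

Write $S=\sum_\iota1_{E_\iota}$. The index $\iota$ consists of a flow and positions $i\le j<l$ in it, with $i<j$ in the case of $\Gamma'$. The event $E_\iota$ requires that $i$ be the first sampled renewal, that $j$ and $l$ form a gap, and that the length and mark of this gap lie in the given set.

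This event depends only on the indicators at $1,\dots,i$ and $j,\dots,l$, on $D_j,\dots,D_{l-1}$, and on the mark at $j$. If $P_\w(E_\iota)>0$, replace these variables by an independent draw from their law given $E_\iota$. The new count $S^\iota$ has the law of $S$ given $E_\iota$.

At most four gaps of the new configuration have an endpoint in $\{i,j,l\}$. Every other gap of the flow lies strictly between $i$ and $j$ or strictly after $l$. It is therefore a gap of the old configuration, with the same length and mark. At most one of these was the first gap of the old configuration. Hence $S^\iota\le S+5$.

For $\theta\ge0$ it follows that
\[
E_\w Se^{\theta S}=\sum_\iota P_\w(E_\iota)\,E_\w e^{\theta S^\iota}\le(E_\w S)\,e^{5\theta}E_\w e^{\theta S},
\]
and the inequality is reversed for $\theta\le0$. Integrating as in \cite[Section 4]{AB},
\[
\log E_\w e^{\theta S}\le(E_\w S)(e^{5\theta}-1)/5,\qquad\theta\in\mathbb R .
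\]
So the moment generating function of $S/5$ is dominated by that of a Poisson variable with the same mean. Expansion at $\theta=0$ gives the variance bound, and the usual Chernoff argument gives the tail bound.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:unif}]
Move a gap of length $y$ and mark $U$ to the point $\bar\Pi([0,y))+U\bar\Pi(\{y\})$. The mean of the resulting point process $\Pi^*$ is Lebesgue measure on $(0,\bar\Pi(\infty))$. Let $\Delta^*$ be $\Pi^*$ minus its mean. Proposition \ref{p:conc} applies to $\Pi^*(J)$ for every interval $J$. Define
\[
\omega_b=\sup\{|\Delta^*(J)|:J\subset[0,\ell]\text{ an interval of length at most }b\}.
\]

The quantile function of $\bar\Pi$ is monotone. It maps $\Pi^*$ to $\Pi$ almost surely, and the mean of $\Pi^*$ to $\bar\Pi$. Thus every interval $I\subset[0,t_0)$ corresponds to an interval in $[0,\ell]$ of length $\bar\Pi(I)$, and
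\[
|(\Pi-\bar\Pi)(I)|\le\omega_b\bigl(1+\bar\Pi(I)/b\bigr).
\]
Now write $h=\int_0^\infty(1_{\{h>u\}}-1_{\{h<-u\}})\,du$. If the two level sets consist of $k(u)$ intervals in total, then $\int_0^\infty k(u)\,du\le V(h)$. Integrating the last display over $u$ gives \eqref{e:unif}.

(a) For $0\le j\le j_0=\lceil\log_2b\rceil$, cover $[0,\ell]$ by a grid of cells of length $b2^{-j}$, with the grids nested. Let $M_j$ be the maximum of $|\Delta^*|$ over the cells of level $j$. There are at most $2^{j+1}\ell/b$ of them. With $x=\log(e\ell/b)$, Proposition \ref{p:conc} and a union bound give
\[
E_\w M_j\le C\bigl(\sqrt{b2^{-j}(j+x)}+j+x\bigr).
\]
An interval of length at most $b$ is a disjoint union of at most two cells of each level and at most two fragments of cells of level $j_0$. The latter cells have length at most $1$, so $|\Delta^*|\le M_{j_0}+1$ on a fragment. Since $x\le C\log b$, summing over $j$ gives
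\[
E_\w\omega_b\le C(\sqrt{bx}+\log^2b)\le C\sqrt{bx}.
\]

(b) Apply Proposition \ref{p:conc} with $y=4\log\ell$ to all intervals with endpoints in $\{0,1,\dots,\lceil\ell\rceil\}$. With probability at least $1-1/\ell$, each such interval $J$ satisfies $|\Delta^*(J)|\le C(\sqrt{|J|\log\ell}+\log\ell)$. An arbitrary interval is the union of one of these and at most two fragments of unit cells. Each fragment contributes at most $C\log\ell$, which proves (b).
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:lin}]
By \eqref{e:means},
\[
\rho\widetilde{\mu'}(\tau)/\nu\le\sum_{j\ge1}(p\widetilde F(\tau))^j<1 .
\]
By \eqref{e:dkw}, there is then $\gamma<1$ such that $\rho\widetilde{\Gamma'}(\tau)/n\le\gamma$ with probability tending to one. On this event, and when $\wh T=\infty$,
\[
\lin-\wh F=\frac1n\sum_{j\ge0}\Bigl(-\frac\rho n\Gamma'\Bigr)^{*j}*\Res(\wh G),\qquad
\|\lin-\wh F\|_{\infty,\tau}\le\frac{\|\Res(\wh G)\|_\infty}{n(1-\gamma)}.
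\]
The last quantity is $o_P(n^{-1/2})$ by \eqref{e:resid}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:lower}(ii)]
For $f_W\in\mathcal C$ we have $\Lambda\le4$ and $\nu\ge q^2\#\{k:W_k\ge2\}$. This count is below $N/4$ with probability at most $4/N$. The upper bound now follows from Theorem \ref{t:risk}.

For the lower bound, fix a small universal $q_0>0$. If $q\ge q_0$, take $W=2$. The data then contain at most $N$ direct observations of $F$, and the usual bound $cN^{-1/2}$ suffices.

Let $q<q_0$. We construct two models that differ, apart from the probability of an empty sample, only when at least three renewals are sampled. Choose
\[
g(x)=x(x-1)(x^2+ux+u')\quad\text{with}\quad g'(p)=g''(p)=0 .
\]
At $p=1$, this linear system for $(u,u')$ is nonsingular and gives $g(x)=x(x-1)^3$. For $q<q_0$ it therefore has a solution close to that one. For a small fixed $\epsilon>0$, and $\theta\ge0$ small in terms of $\epsilon$, let $f_\theta\in\mathcal C$ have generating function
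\[
\phi_\theta(x)=\tfrac14x+(\tfrac34-2\epsilon)x^2+\epsilon x^3+\epsilon x^4+\theta g(x).
\]
Then $P(W_q=1)=q\phi_\theta'(p)$ and $P(W_q=2)=q^2\phi_\theta''(p)/2$ do not depend on $\theta$. Also,
\[
P(W_q=2,\ D_{q,1}\in\cdot)=q^2\sum_{j=1}^3b_j(\theta)F^{*j},\qquad b_j(\theta)=\sum_wf_\theta(w)(w-j)_+p^{w-2}.
\]
The $b_j$ are positive affine functions of $\theta$ with constant sum. We have $b_1\ge1/2$ and $b_2,b_3\le C\epsilon$. The slope of $b_2$ is close to $-1$.

Let $F_0\{k\}=6/(\pi k)^2$ for $k\ge1$. We seek $F_\theta$ such that
\begin{equation}\label{e:match}
\sum_{j=1}^3b_j(\theta)F_\theta^{*j}=\sum_{j=1}^3b_j(0)F_0^{*j}.
\end{equation}
On signed measures on the positive integers, the complete norm $\|H\|_\circ=\sup_kk^2|H\{k\}|$ satisfies $\|H*H'\|_\circ\le C\|H\|_\circ\|H'\|_\circ$. Consider the map
\[
H\mapsto b_1(\theta)^{-1}\Bigl(\sum_{j=1}^3b_j(0)F_0^{*j}-b_2(\theta)H^{*2}-b_3(\theta)H^{*3}\Bigr).
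\]
For small $\epsilon$, it has Lipschitz constant at most $1/2$ on the unit ball around $F_0$, and it moves $F_0$ by $O(\theta)$. Its fixed point $F_\theta$ solves \eqref{e:match} and satisfies
\[
F_\theta\{k\}=(1+O(\theta))F_0\{k\}\quad\text{uniformly in }k .
\]
So $F_\theta$ is a positive measure. Taking total masses in \eqref{e:match} shows that its mass is $1$, because $\sum_jb_j(\theta)x^j$ is increasing for $x\ge0$ and $\sum_jb_j$ is constant.

Compare the laws of one sampled flow under $(f_\theta,F_\theta)$ and $(f_0,F_0)$. They agree on $\{W_q\in\{1,2\}\}$. The event $\{W_q\ge3\}$ has probability $O(q^3)$, and the likelihood ratio on it is $1+O(\theta)$. The remaining atom $\{W_q=0\}$ has probability at least $1/2$, which changes by $O(q^3\theta)$. Hence the $\chi^2$ divergence is at most $Cq^3\theta^2$.

The masses of \eqref{e:match} at $1$ and $2$ show that $b_1F_\theta\{1\}$ and $b_1F_\theta\{2\}+b_2F_\theta\{1\}^2$ do not depend on $\theta$. Therefore
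\[
\theta/2\le|b_2(\theta)-b_2(0)|\le C\|F_\theta-F_0\|_\infty .
\]
Le Cam's two-point bound \cite[Theorem 2.2]{Tsy} with $\theta=c\min\{1,(q^3N)^{-1/2}\}$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:AP}]
We first show that
\begin{equation}\label{e:closed}
\wh A(z)=\frac{z\,\wh\varphi(z)}{\wh\varphi(1)},\qquad
\wh\varphi(z)=\frac1N\sum_{k=1}^N1_{\{W_{q,k}\ge s\}}\bigl(\rho(z-1)\bigr)^{W_{q,k}-s},
\end{equation}
where $\wh\varphi(1)=\wh f_{W_q}(s)$. The coefficient of $\wh f_{W_q}(k)$ in $\wh f_{W_q}(s)\wh A_j$ vanishes for $k<s+j-1$. Otherwise it is
\[
\rho^{k-s}\sum_{w=s+j-1}^k(-1)^{k-w}\binom kw\binom{w-j}{s-1}=\rho^{k-s}(-1)^{k-s-j+1}\binom{k-s}{j-1},
\]
because the sum is the coefficient of $x^k$ in $(1-x)^k\,x^{s+j-1}(1-x)^{-s}$. Summing against $z^j$ gives \eqref{e:closed}. Note also that $p+q\rho^2=\rho$, so that
\begin{equation}\label{e:rho}
E\rho^{2W_q}=E\rho^W .
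\end{equation}

(i) By assumption, there is $\epsilon>0$ with $E(\rho(1+2\epsilon))^{2W_q}<\infty$. Since $A_1>0$, we may also assume that $A$ has no zero in $0<|z|\le\epsilon$. The summands of $\wh\varphi$ are square integrable elements of the Hardy space $H^2$ of the disc $|z|<2\epsilon$. Moreover, $E[z\wh\varphi(z)]=f_{W_q}(s)A(z)$. For constant $W$ this follows from $E\wh f_W=f_W$, which is a finite binomial inversion, and the general case follows by Fubini's theorem.

The central limit theorem in Hilbert space, Donsker's theorem and the delta method now give
\[
\sqrt N(\wh A-A,\ \wh F_s-F_s)\stackrel d\to(\zeta,Z_s),
\]
a jointly Gaussian limit, in $H^2$ times the supremum norm. As in \cite{AP}, we pass to an almost surely convergent representation \cite[Section 1.10]{VW}.

Let $2\sigma=\min_{|z|=\epsilon}|A(z)|$. For large $N$ and $|u|\le\sigma$, Rouch\'e's theorem gives
\[
\wh a(u)=\frac1{2\pi \mathrm i}\oint_{|z|=\epsilon}\frac{z\wh A'(z)}{\wh A(z)-u}\,dz,
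\]
and likewise for $a$. Linearizing this integral shows that $\sqrt N(\wh a-a)$ converges uniformly on $|u|\le\sigma$ to
\[
-a'(u)\,\zeta(a(u))=:\sum_j\gamma_ju^j .
\]
By Cauchy's estimates, $|a_j|$ and $\sqrt N|\wh a_j-a_j|$ are bounded by $\sigma^{-j}$ times a finite constant, which may be random.

Take $\tau$ with $\widetilde F_s(\tau)<\sigma/2$. Comparing Laplace transforms at large arguments gives $F=\sum_ja_jF_s^{*j}$. Hence
\[
\sqrt N(\AP-F)=\sum_{j\ge1}\sqrt N(\wh a_j-a_j)\wh F_s^{*j}
+\sum_{j\ge1}a_j\sqrt N(\wh F_s-F_s)*\sum_{l=0}^{j-1}\wh F_s^{*l}*F_s^{*(j-1-l)}.
\]
For each $j$, the two terms converge uniformly to $\gamma_jF_s^{*j}$ and $ja_jZ_s*F_s^{*(j-1)}$. For the second term, we use that $Z_s$ is a uniform limit of step functions. For large $N$, both terms have $\|\cdot\|_{\infty,\tau}$ norm at most a constant times $j2^{-j}$. Dominated convergence gives the limit
\[
\sum_{j\ge1}\gamma_jF_s^{*j}+Z_s*\sum_{j\ge1}ja_jF_s^{*(j-1)},
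\]
which has the form found in \cite{AP}.

(ii) All gaps are at least $d$. For $t\in(d,2d)$, only the first term of $\AP(t)$ survives, and
\[
\AP(t)=\wh f_{W_q}(s)\wh F_s(t)/\wh\varphi(0).
\]
The numerator converges at rate $\sqrt N$ to a positive limit, and $F(t)>0$. If $\sqrt N(\AP(t)-F(t))$ were bounded in probability, then so would be $\sqrt N(\wh\varphi(0)-\varphi_0)$ for some constant $\varphi_0$. For an average of i.i.d.\ real variables, this forces a finite second moment \cite[Section 10.1]{LT}. Thus $E\rho^{2W_q}<\infty$, which contradicts the assumption by \eqref{e:rho}.

(iii) We have $p+q\rho=2p$. The assumption therefore gives $x\in(1,\rho)$ for which $x^lP(W_q\ge l)$ is unbounded in $l$. Restrict $l$ to the infinitely many indices at which this sequence attains its running maximum, and put $u=P(W_q\ge l)$. Then $u\ge x^{-l}$, and
\[
E[\rho^{W_q};\,W_q<l]\le\sum_{j<l}\rho^jx^{l-j}u\le\frac{x}{\rho-x}\,u\rho^l .
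\]

Take $N=\lceil\epsilon/u\rceil$, with $\epsilon>0$ small and fixed. By Markov's inequality, the following event has probability bounded away from zero as $l\to\infty$: exactly one flow has $W_{q,k}=M\ge l$, the other flows satisfy $\sum\rho^{W_{q,k}}\le\rho^l/2$, and $\wh f_{W_q}(s)>0$.

On this event, for $|z|\le1/(10M)$,
\[
|\wh\varphi(0)|\ge\frac{\rho^{M-s}}{2N},\qquad
|\wh\varphi(z)-\wh\varphi(0)|\le\frac{3\rho^{M-s}}{2N}(e^{1/10}-1)\le\frac{\rho^{M-s}}{4N}.
\]
So the only zero of $\wh A$ in this disc is a simple zero at $0$. On the boundary of the disc,
\[
|\wh A|\ge R:=\frac{\rho^{M-s}}{40NM}.
\]
By Rouch\'e's theorem, $\wh a$ is analytic in the open disc of radius $R$ and is bounded there by $1/(10M)$. Hence $|\wh a_j|\le R^{-j}$. Since $N\le2x^l\le2x^M$ and $x<\rho$, we have $R\to\infty$ uniformly in $M\ge l$. Therefore $\|\AP\|_\infty\le\sum_j|\wh a_j|\to0$ on these events.
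\end{proof}

\section{Reciprocals of power series with convex coefficients}\label{s:convex}

The following lemma was used in Proposition \ref{p:inverse}. The method, which combines Hardy's inequality with estimates for the transform of a convex kernel, is that of Shea and Wainger \cite{SW}.

\begin{lem}\label{l:convex}
Let $(k_j)_{j\ge0}$ be a nonnegative, convex, finitely supported sequence with $k_0=1$, and let $k(z)=\sum_jk_jz^j$. Then $1/k(z)=\sum_j\psi_jz^j$ with $\sum_j|\psi_j|\le C_0$, where $C_0$ is universal.
\end{lem}

\begin{proof}
Put $\beta_w=k_{w-1}-2k_w+k_{w+1}\ge0$ for $w\ge1$. Then $k=\sum_w\beta_wP_w$ and $\sum_ww\beta_w=1$, where
\[
P_w(z)=\sum_{j=0}^{w-1}(w-j)z^j=\frac w{1-z}-\frac{z(1-z^w)}{(1-z)^2}.
\]
For $z=e^{\mathrm i\theta}$ with $0<\theta\le\pi$,
\[
\operatorname{Re}P_w=\frac w2+\frac{\sin^2(w\theta/2)}{2\sin^2(\theta/2)},\qquad
\operatorname{Im}P_w=\frac{w\sin\theta-\sin w\theta}{4\sin^2(\theta/2)}\ge0 .
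\]
In particular, $\operatorname{Re}k\ge1/2$ on the unit circle, and hence on the closed disc. So $1/k$ is analytic there.

If $w\theta\le\pi$, then $\operatorname{Re}P_w\ge2w^2/\pi^2$. If $\theta\ge\pi/2$, then $\operatorname{Re}P_w\ge w/2$. In the remaining case, $w\sin\theta\ge2w\theta/\pi>2$, so $\operatorname{Im}P_w\ge w/(\pi\theta)$. In all cases,
\[
\operatorname{Re}P_w+\operatorname{Im}P_w\ge\frac{c\,w^2}{1+w\theta}.
\]
The polynomial form of $P_w$ gives $|P_w'|\le w^3$. The closed form, with $|1-z^w|\le w|1-z|$, gives $|P_w'|\le6w/|1-z|^2$. Thus $|P_w'|\le Cw^3/(1+w\theta)^2$.

Let $G(\theta)=\sum_w\beta_ww^2/(1+w\theta)$. We have shown that
\[
|k(e^{\mathrm i\theta})|\ge c\,G(\theta),\qquad|k'(e^{\mathrm i\theta})|\le-C\,G'(\theta).
\]
Hardy's inequality \cite[Section 3.6]{Duren} states that $\sum_j|f_j|/(j+1)\le\frac12\int_{-\pi}^\pi|f(e^{\mathrm i\theta})|\,d\theta$ for $f=\sum_jf_jz^j$ in $H^1$. Applying it to $f=(1/k)'$, we get
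\[
\sum_{j\ge1}|\psi_j|\le\int_0^\pi\frac{|k'(e^{\mathrm i\theta})|}{|k(e^{\mathrm i\theta})|^2}\,d\theta
\le C\int_0^\pi\frac{-G'(\theta)}{G(\theta)^2}\,d\theta\le\frac C{G(\pi)}.
\]
Finally, $G(\pi)\ge\sum_ww\beta_w/(1+\pi)=1/(1+\pi)$ and $\psi_0=1$.
\end{proof}

\end{document}
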